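\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{question}{Question}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\rs}{(\mathbf{r},\mathbf{s})}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Schmidt's Game and Badly Approximable Matrices beyond Absolutely Friendly Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that weighted badly approximable $M\times N$ matrices are winning on every compact set which is diffuse in a relative sense and lies in no weakly constraining pencil. The set need not be smooth, and it may become arbitrarily flat under magnification. For almost all weights, and for equal weights when $M$ and $N$ are coprime, the pencil condition is also necessary if the conclusion is to hold for every base lattice. As applications, badly approximable matrices have positive dimension in every self-affine set outside these pencils, and full dimension in every such self-similar set, with no separation or irreducibility assumption. They also have full dimension in every smooth manifold having no open piece in such a pencil. Finally, we construct a friendly measure in the plane on whose support badly approximable vectors are not winning.
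\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

W.~M.~Schmidt \cite{S2} showed that the set $\BA(M,N)$ of badly approximable $M\times N$ matrices is winning for the game he had introduced in \cite{S1}. L.~Fishman \cite{F} showed that it remains winning on the compact support of any absolutely friendly measure.

Much has been proved since. Broderick, Fishman and Simmons \cite{BFS} showed that $\BA(M,N)$ is hyperplane absolute winning. This was extended to weighted vectors by Beresnevich, Nesharim and Yang \cite{BNY1}, and recently to weighted matrices by Wu \cite{W1}; see \cite{W2} for other homogeneous spaces. These theorems apply to fractals which stay away from hyperplanes at all scales. Among sets which flatten under magnification, the winning property for \emph{vectors} was established on analytic nondegenerate curves in \cite{BNY2}, and on analytic nondegenerate manifolds and Diophantine affine subspaces by Datta and Shao \cite{DS}. Beresnevich \cite[\S7]{B} had asked for extensions of the theory on manifolds to non-analytic manifolds, to friendly measures and to systems of linear forms.

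Our main result, Theorem \ref{main}, treats matrices of all sizes and all weights on sets which may be both flat and non-smooth. We ask only that every polynomial of bounded degree be comparable, on a definite part of each ball, to its maximum \emph{on the set}. Absolute friendliness compares it to its maximum on the ambient ball. The theorem contains the main theorem of \cite{F}, and the winning property for the matrices of \cite{W1} and on the nondegenerate manifolds of \cite{BNY2,DS}. It also applies to arbitrary self-affine sets of matrices and to smooth manifolds of matrices outside the relevant pencils (Section \ref{apps}).

The idea of protecting a trajectory by controlling auxiliary lattices comes from \cite{BNY1,BNY2,W1}. There the auxiliary lattices can be written down in advance, because the shape of the set at small scales is known. Here it is not, and White builds them during the game. The main lemma shows that each rebuilding costs him only a constant factor. Its proof uses the groups generated by unipotents which appear in avoidance principles such as \cite{LMMS}, together with the fact that the unipotent matrices $u$ arising from linear forms satisfy $(u-I)^2=0$.

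In Section \ref{friendly} we show that the word ``absolutely'' cannot simply be deleted from Fishman's theorem, even for vectors in the plane. The last section states the borderline case which we do not settle.

\section{Basic definitions and statement of the main theorem}

\subsection{Linear forms and pencils}

Put $d=M+N$ and $G=\mathrm{SL}_d(\R)$. \emph{Weights} $\rs$ are positive numbers $r_1,\dots,r_M,s_1,\dots,s_N$ with $\sum r_i=\sum s_j=1$. For an $M\times N$ matrix $A\in\R^{MN}$ let
\[
u(A)=\begin{pmatrix}I_M&A\\0&I_N\end{pmatrix},\qquad
g_t=\mathrm{diag}(e^{r_1t},\dots,e^{r_Mt},e^{-s_1t},\dots,e^{-s_Nt}).
\]
For a unimodular lattice $\Lambda\subset\R^d$, let $\BA_\Lambda\rs$ be the set of $A$ such that
\[
\inf\{|g_tu(A)v|:t\ge0,\ 0\ne v\in\Lambda\}>0 .
\]
By \cite{D,K}, for $\Lambda=\Z^d$ this is the set $\BA\rs$ of weighted badly approximable matrices. For the equal weights $r_i=1/M$, $s_j=1/N$ it is $\BA(M,N)$.

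Let $0\ne W\subsetneq\R^d$ be a subspace and $w$ the wedge product of a basis. Set
\[
\PP_W=\{A:\sup_{t\ge0}|g_tu(A)w|<\infty\},\qquad
\PP_W^-=\{A:\lim_{t\to\infty}g_tu(A)w=0\}.
\]
For equal weights, $A\in\PP_W$ means that the map $W\ni(p,q)\mapsto p+Aq$ has rank at most $\frac Md\dim W$, and $\PP^-_W$ is given by the strict inequality. These are the \emph{weakly constraining} and the \emph{constraining pencils} of \cite{ABRS,Y}. We use the same names for all weights.

Suppose that for every $W$ some $A\in\K$ gives that map rank $\min(M,\dim W)$. This is the weak non-planarity of \cite{BKM}. Then $\K$ lies in no $\PP_W$, whatever the weights. This covers all Zariski dense sets, and all sets of vectors not contained in an affine hyperplane.

Call the weights \emph{non-resonant} if $\sum_{i\in I}r_i=\sum_{j\in J}s_j$ only when $I,J$ are both empty or both full. In that case $\PP_W=\PP_W^-$. Almost all weights are non-resonant. So are all weights if $\min(M,N)=1$, and the equal weights if $\gcd(M,N)=1$.

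\subsection{Schmidt's game}

Let $X$ be a compact metric space. Balls are closed and come with a centre in $X$ and a radius. Write $B(y,\rho')\prec B(x,\rho)$ if $\dist(x,y)+\rho'\le\rho$.

Given $0<\alpha,\beta<1$, Black picks a ball. The players then alternate, each picking a ball $\prec$ the previous one. White multiplies the radius by $\alpha$ and Black by $\beta$. A set is \emph{$\alpha$-winning on $X$} if, for every $\beta$, White can force the common point of the balls into it. It is \emph{winning} if it is $\alpha$-winning for some $\alpha$. For $X\subset\R^{MN}$ this is the game of \cite{F}. Countable intersections of $\alpha$-winning sets are $\alpha$-winning \cite{S1}.

\subsection{Diffuse maps}

For a map $F$ on $X$ and a ball $B\subset X$, put
\[
\|F\|_B=\sup_{x\in B}|F(x)|,\qquad \osc_BF=\sup_{x,y\in B}|F(x)-F(y)|.
\]

\begin{defn}\label{diffuse}
A continuous map $f:X\to\R^{MN}$ is \textbf{$(D,\alpha)$-diffuse} if for every real polynomial $P$ of degree at most $D$, every $x\in X$ and every $0<\rho\le\diam X$, there is a ball $B(y,\alpha\rho)\prec B(x,\rho)$ on which
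\[
|P\circ f|\ge\alpha\,\|P\circ f\|_{B(x,2\rho)} .
\]
\end{defn}

The basic case is the inclusion of a compact set $\K\subset\R^{MN}$. Allowing maps lets us also play in a chart or in a symbolic space.

\subsection{Main theorem}

\begin{theorem}\label{main}
For all $M,N\in\mathbb N$ there is $D=D(M+N)$ with the following property. Let $f:X\to\R^{MN}$ be $(D,\alpha)$-diffuse, let $\K=f(X)$, and fix weights $\rs$.
\begin{enumerate}
\item[(a)] If $\K$ lies in no $\PP_W$, then $f^{-1}(\BA_\Lambda\rs)$ is $\alpha$-winning on $X$ for every unimodular lattice $\Lambda$.
\item[(b)] If $\K$ lies in some $\PP^-_W$, then $\K\cap\BA_\Lambda\rs=\emptyset$ for some $\Lambda$.
\end{enumerate}
For non-resonant weights exactly one of the two cases occurs.
\end{theorem}

Part (b) follows from Minkowski's theorem, on choosing $\Lambda$ so that $\Lambda\cap W$ spans $W$. The next two sections prove (a).

\section{Specific notation}

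Fix $\beta$, write $\Lambda=\xi\Z^d$ with $\xi\in G$, and for integers $t\ge0$ put
\[
\psi_t(x)=g_tu(f(x))\xi,\qquad A_t(x)=\big(e^{(r_i+s_j)t}f_{ij}(x)\big)_{i,j}.
\]
Then
\begin{equation}\label{shear}
\psi_t(y)=u\big(A_t(y)-A_t(x)\big)\psi_t(x).
\end{equation}

The group $G$ acts on the Euclidean space
\[
V=\mathfrak{sl}_d(\R)\oplus\textstyle\bigwedge^1\R^d\oplus\dots\oplus\bigwedge^{d-1}\R^d,\qquad q=\dim V,
\]
by conjugation on the first summand. Let $V_\Z$ be its lattice of integer points. For a rational subspace $E$, we write $\mathbf e$ for the wedge product of a basis of its integer points, with $\mathbf e=1$ if $E=0$. A linear map and its exterior powers are denoted by the same letter.

Call a nonzero $w\in V$ \emph{forbidden} if it is a decomposable vector in one of the exterior powers, or a matrix $Y\in\mathfrak{sl}_d$ with $\tr Y^2\ge0$. Together with $0$ these vectors form a closed $G$-invariant cone. The game will be governed by two numbers:
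\begin{align*}
\ell_t(B)&=\log\osc_BA_t,\\
h_t(B)&=\min\{\log\|\psi_tw\|_B: w\in V_\Z\text{ forbidden}\}.
\end{align*}
White's aim is to keep $h_t$ above a fixed multiple of $\ell_t$ until $\ell_t$ has become bounded.

A map from $X$ to a Euclidean space is called \emph{polynomial} if its coordinates are polynomials of degree at most $D$ in $f$. Every map considered below has degree bounded in terms of $d$, and $D$ is chosen to exceed these bounds. The letters $c,C$ denote positive constants which do not depend on $t$ or on the stage of the game.

\section{Proof of the theorem}

We first describe White's tools, state the main lemma (Lemma \ref{hard}) and deduce the theorem. The main lemma is proved afterwards.

\subsection{Proof of Theorem \ref{main} assuming Lemma \ref{hard}}

\subsubsection{Rounds}

\begin{lemma}\label{basic}
Let $F,F'$ be polynomial maps and $B$ a ball.
\begin{enumerate}
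\item[(a)] $\|F\|_{B(x,2\rho)}\le\alpha^{-1}\|F\|_{B(x,\rho)}$. In particular, if $F$ vanishes on a ball then it vanishes on $X$.
\item[(b)] There is $x\in B$ with $|F(x)|\ge c\|F\|_B$ and $|F'(x)|\ge c\|F'\|_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the radii are at most $\diam X$. Apply Definition \ref{diffuse} to the inner product of $F$ with a suitable unit vector. This gives (a), and also a ball $B'\prec B$ of relative radius $\alpha$ on which $|F|\ge\alpha\|F\|_B$. Iterating (a) gives $\|F'\|_{B'}\ge c\|F'\|_B$, whence (b).
\end{proof}

\begin{lemma}\label{round}
There are $k\in\mathbb N$ and $0<\kappa<1$ with the following property. Let Black's ball $B$ have radius at most $\diam X$, and let polynomial maps be given, with positive masses of finite sum. White can ensure that Black's ball $B'$ after $k$ turns satisfies:
\begin{enumerate}
\item[(i)] $\inf_{B'}|F|\ge\frac\alpha2\|F\|_B$ for given maps $F$ carrying at least the fraction $\kappa$ of the total mass;
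\item[(ii)] for every polynomial map $F$,
\[
\|F\|_{B'}\ge c\|F\|_B,\qquad c\osc_BF\le\osc_{B'}F\le\tfrac12\osc_BF .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The scalar polynomial maps form a finite dimensional space. So the unit sphere of any seminorm on it has an $\varepsilon$-net whose size is bounded in terms of $\varepsilon$ and the dimension.

For each given $F\ne0$ choose a unit vector $v$ with $\|F\cdot v\|_B=\|F\|_B$. Approximate $F\cdot v/\|F\|_B$ by an element of an $\frac\alpha2$-net for $\|\cdot\|_B$. White applies Definition \ref{diffuse} to the element which receives the most mass. This gives (i).

Applying the definition to $P-\max P$, with the maximum taken over the current ball, multiplies the oscillation of a scalar map $P$ by at most $1-\alpha$. So in boundedly many turns White divides by $4$ the oscillation of every element of a $\frac14$-net for $\osc_B$. This gives the last inequality in (ii) for scalar maps, and hence for all maps. The other two follow from Lemma \ref{basic}(a), applied to $F$ and to $F-F(x)$ with $x\in B'$.
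\end{proof}

We call these $k$ turns a \emph{round}, and say that the maps in (i) have been \emph{secured}. Let $B_0$ be Black's first ball of radius at most $\diam X$, and $B_n$ his ball at the start of round $n$.

\subsubsection{Tests}

A \emph{test} consists of the following data: a space of dimension at most $q$ with a lattice; injective linear maps $J(x)$, $x\in X$, from this space to a Euclidean space, such that all the maps $J\mathbf e$ are polynomial; a starting round $a$; and a \emph{tolerance} $\sigma>0$. Let $\Phi$ be the largest convex function with $\Phi(\dim E)\le\log\|J\mathbf e\|_{B_a}$ for all rational $E$. The test \emph{holds} in round $n\ge a$ if
\[
\log\|J\mathbf e\|_{B_n}\ge\Phi(\dim E)-\sigma\quad\text{for all rational }E .
\]

The next lemma is a game version of the nondivergence argument of \cite{KM}, with bookkeeping in the style of the percentage and potential games of \cite{BFS,FSU}.

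\begin{lemma}\label{tests}
There is $\eta>0$ with the following property. Suppose White starts and stops tests by any rule depending on the play so far, and that in every round the running tests satisfy $\sum e^{-\eta\sigma}\le\eta$. Then he can play so that every test holds for as long as it runs.
\end{lemma}

\begin{proof}
The hypothesis forces all tolerances to be large when $\eta$ is small. For a given test put $\varepsilon=\sigma/q^2$ and
\[
\Delta_n(E)=\log\|J\mathbf e\|_{B_n}-\Phi(j)+\varepsilon j(q-j),\qquad j=\dim E .
\]
This is nonnegative at the start, and drops by at most $C$ in each round. It suffices to maintain
\begin{equation}\label{inv}
\Delta_n(E)\ge-\varepsilon/2\quad\text{for all }E.
\end{equation}

Call $E$ \emph{critical} if $\Delta_n(E)<0$. For each $x$ the function $E\mapsto\log|J(x)\mathbf e|$ is submodular: its values at $E\cap E'$ and $E+E'$ add up to at most its values at $E$ and $E'$ \cite[Lemma 5.6]{EMM}. By Lemma \ref{basic}(b) and the convexity of $\Phi$, distinct $E,E'$ of equal dimension therefore satisfy
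\[
\Delta_n(E\cap E')+\Delta_n(E+E')\le\Delta_n(E)+\Delta_n(E')-2\varepsilon+C .
\]
So under \eqref{inv} each test has at most one critical subspace in each dimension.

Fix $\lambda>1$ with $\lambda(1-\kappa)<1$. Suppose $E$ first became critical in round $n'\le n$, its test is still running, and $J\mathbf e$ has not yet been secured. White then gives $J\mathbf e$ the mass $\lambda^{n-n'}e^{-\eta\sigma}$ in round $n$, and plays by Lemma \ref{round}.

We show by induction that \eqref{inv} holds and that the total mass is at most $1$. If this is so through round $n$, then no map has waited more than $\eta\sigma/\log\lambda$ rounds. Once $J\mathbf e$ is secured, $\Delta(E)$ drops by at most $\log(2/\alpha)$ for the rest of the game. Hence, for small $\eta$,
\[
\Delta_{n+1}(E)\ge-C(\eta\sigma/\log\lambda+2)\ge-\varepsilon/2 .
\]
Consequently the total mass in round $n+1$ is at most $\lambda(1-\kappa)+(q+1)\eta\le1$.
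\end{proof}

\subsubsection{Statement of the main lemma}

Given $\psi=\psi_t$, a number $\mu>0$ and independent vectors $v_1,\dots,v_j\in V$, put
\begin{equation}\label{J}
z=v_1\wedge\dots\wedge v_j,\qquad
J(x)v=\big(\psi(x)v\otimes\psi(x)z,\ e^{\mu}\psi(x)(v\wedge z)\big).
\end{equation}
If $S$ is the span of the $v_i$, then
\begin{equation}\label{Jnorm}
|J(x)v|^2=|\psi(x)z|^2\Big(|\psi(x)v|^2+e^{2\mu}\dist\big(\psi(x)v,\psi(x)S\big)^2\Big).
\end{equation}

\begin{lemma}\label{hard}
For all sufficiently large $R$ the following holds. Let $B$ be a ball of radius at most $\diam X$, and suppose that
\[
L\ge1,\qquad \mu\ge RL,\qquad h_t(B)\ge RL,\qquad \ell_t(B)\ge R\mu .
\]
Suppose also that
\begin{equation}\label{slow}
\prod_i\|\psi v_i\|_B\le e^{2q\mu}\|\psi z\|_B .
\end{equation}
Then a rational subspace $E\subset V$ with
\begin{equation}\label{small}
\|J\mathbf e\|_B\le\big(e^{3L}\|\psi z\|_B\big)^{\dim E}
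\end{equation}
contains no forbidden vector.
\end{lemma}

\subsubsection{The first ball}

\begin{lemma}\label{first}
If $\K$ lies in no $\PP_W$, then $h_t(B_0)\ge ct-C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $v_+$ denote the component of $v\in V$ in the subspace expanded by $g_t$. By compactness and Lemma \ref{basic}(a), it suffices to show that $(u(f)w)_+$ is not identically zero on $X$ when $w$ is a real forbidden vector. For decomposable $w$ this is the hypothesis.

Suppose it fails for a forbidden matrix $Y$. Then for every $A\in\K$ the conjugates of $Y$ by $g_tu(A)$, $t\ge0$, are bounded. The same is then true of every element of the algebra $\R[Y]$. This algebra is not a field, since a nonzero traceless matrix generating a field has $\tr Y^2<0$. So it contains a matrix $Y'$ of rank $k$ with $0<k<d$.

We may identify $\bigwedge^kY'$ with $w\otimes w'$, where $w,w'$ are decomposable vectors representing the image and the kernel of $Y'$. Thus $|g_tu(A)w|\,|g_tu(A)w'|$ is bounded for every $A\in\K$. But by the hypothesis and Lemma \ref{basic}(b), there is $A\in\K$ for which both factors tend to infinity.
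\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

\begin{proof}
A single point lies in a pencil, so $f$ is not constant on any ball. By Lemma \ref{round} and the definition of $A_t$,
\begin{equation}\label{ell}
\ell_t(B_n)-C\le\ell_t(B_{n+1})\le\ell_t(B_n)-\log2,\qquad
\ell_{t+1}(B_n)\ge\ell_t(B_n)+c .
\end{equation}
Also $h_t(B_{n+1})\ge h_t(B_n)-C$ and $\ell_t(B_0)\le2t+C$.

Choose $R$ large, put $\delta=(2R)^{-q}$ and $b=2/\delta$, and then choose $\mu_0$ large. For $\mu\in\{\mu_0,b\mu_0,b^2\mu_0,\dots\}$, say that $t$ has \emph{level} $\mu$ in round $n$ if
\[
R\mu\le\ell_t(B_n)<Rb\mu .
\]
By \eqref{ell}, each $t$ descends through the levels without skipping any, and in each round at most $CRb\mu$ values of $t$ have level $\mu$.

\medskip\noindent\underline{White's strategy.}
While $t$ has level $\mu$, White keeps a list $v_1,\dots,v_j$ of vectors of $V$, which is empty when $t$ enters that level. Write $\psi=\psi_t$, and let $z$ and $J$ be as in \eqref{J}. At the start of round $n$ he appends a vector $v$ with
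\[
\|\psi(v\wedge z)\|_{B_n}>e^{-\mu}\|\psi v\|_{B_n}\|\psi z\|_{B_n},
\]
updates $z$, and repeats this as long as possible. Afterwards
\begin{equation}\label{sat}
\|Jv\|_{B_n}\le2\|\psi v\|_{B_n}\|\psi z\|_{B_n}\quad\text{for all }v\in V .
\end{equation}

A round in which the list grows begins a new \emph{phase}. The listed vectors are independent, so there are at most $q$ phases. During each phase White runs two tests of tolerance $\delta\mu$, started in its first round: the map $J$ with the lattice $V_\Z$, and the one dimensional test $1\mapsto\psi z$. For large $\mu_0$,
\[
\sum_\mu 2CRb\mu\,e^{-\eta\delta\mu}\le\eta .
\]
So by Lemma \ref{tests} he can make all these tests hold, for all $t$ at once.

Appending a vector multiplies $\prod_i\|\psi v_i\|_{B_n}/\|\psi z\|_{B_n}$ by at most $e^\mu$. By the one dimensional test, passing through a phase multiplies it by at most $e^{\delta\mu+C}\le e^\mu$. Hence \eqref{slow} holds in the first round of every phase.

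\medskip\noindent\underline{One phase.}
Suppose a phase begins in round $a$, and that $h_t(B_a)\ge RL$ with $\delta\mu\le L\le\mu/R$. We claim that $h_t(B_n)>L$ throughout the phase.

Put $\zeta=\log\|\psi z\|_{B_a}$, and let the rational subspace $E$ minimize
\[
\log\|J\mathbf e\|_{B_a}-(\zeta+3L)\dim E .
\]
Comparison with the zero subspace gives \eqref{small}. By Lemma \ref{hard}, $E$ contains no forbidden vector.

Suppose $w\in V_\Z$ is forbidden and $\|\psi w\|_{B_n}\le e^L$. Then $E'=E+\R w$ has dimension $\dim E+1$, and \eqref{sat} gives
\[
\log\|J\mathbf e'\|_{B_n}\le\log\|J\mathbf e\|_{B_a}+\zeta+L+\log2 .
\]
On the other hand, $\Phi(\dim E')\ge\log\|J\mathbf e\|_{B_a}+\zeta+3L$ by the minimality of $E$. As the test holds with tolerance $\delta\mu\le L$, this is a contradiction.

\medskip\noindent\underline{One level.}
Suppose $h_t\ge\mu$ when $t$ enters level $\mu$. Apply the claim to the successive phases with $L_1=\mu/R$ and $L_{i+1}=L_i/2R$. This is allowed because $L_i-C\ge RL_{i+1}$ and $L_q\ge\delta\mu$. We obtain $h_t\ge\delta\mu$ throughout the level.

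The supposition is always true. If $t$ has level $\mu$ in round $0$, then $2t\ge R\mu-C$, and Lemma \ref{first} gives $h_t(B_0)\ge\mu$ since $R$ and $\mu_0$ are large. Otherwise $t$ had level $b\mu$ in the previous round, and by induction it enters level $\mu$ with $h_t\ge\delta b\mu-C\ge\mu$.

\medskip\noindent\underline{The outcome.}
Let $x$ be the outcome of the game. Given $t$, let $n$ be the first round with $\ell_t(B_n)<R\mu_0$. Then $h_t(B_n)\ge-C$, by the above or, if $n=0$, by Lemma \ref{first}. Every nonzero $v\in\Z^d$ is forbidden, so \eqref{shear} gives
\[
|\psi_t(x)v|\ge\frac{\|\psi_tv\|_{B_n}}{1+e^{R\mu_0}}\ge\frac{e^{-C}}{1+e^{R\mu_0}} .
\]
The bound does not depend on the integer $t$, so $f(x)\in\BA_\Lambda\rs$.
\end{proof}

\subsection{Proof of Lemma \ref{hard}}

\subsubsection{Preliminaries}

Let $\mathbb W=\bigwedge V\oplus V^{\oplus q}\oplus\mathrm{End}(V)$, a representation of $\mathrm{SL}_d$ defined over $\mathbb Q$. Let $\bk$ be an algebraically closed field of characteristic zero. For $y\in\mathbb W(\bk)$ let $G_y$ be its stabilizer, and let $H_y$ be generated by the unipotent one-parameter subgroups of $G_y$.

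The following facts are standard. The group $H_y$ is closed, connected and normal in $G_y$. It has no nontrivial characters, and it is defined over any field over which $y$ is defined. The quotient $G_y^\circ/H_y$ is a torus.

\begin{lemma}\label{divide}
Let $y,w\in\mathbb W(\bk)$, and suppose $G_y^\circ$ preserves the line $\bk w$. For every nonzero coordinate $P$ of $g\mapsto gw$ there are polynomials $P',Q$, of degree bounded in terms of $d$, such that $P(g)P'(g)=Q(gy)$ on $\mathrm{SL}_d(\bk)$ and this function is not zero.
\end{lemma}

\begin{proof}
The zero set $Z$ of $P$ in $\mathrm{SL}_d(\bk)$ is invariant under right multiplication by $G_y^\circ$. So $Zy$ has smaller dimension than the orbit of $y$. Choose a polynomial vanishing on $Zy$ but not on the orbit. By the Nullstellensatz, some power of it serves as $Q$.

The hypothesis is a first order condition on $(y,w)$, since it can be stated with the Lie algebra of $G_y$. So is the conclusion, for each fixed bound on the degrees. If there were no uniform bound, an ultraproduct of examples would contradict what has just been proved.
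\end{proof}

\subsubsection{The proof}

\begin{proof}
Suppose the lemma fails for a sequence $R\to\infty$. All the data now depend on the index of this sequence, which we suppress. Fix a nonprincipal ultrafilter. Assertions about sequences are meant for almost all indices.

A sequence is \emph{moderate} if its size is at most $e^{aL}$ for some constant $a$, and \emph{negligible} if its size is at most $e^{-aL}$ for every constant $a$. We use three fields.
\begin{itemize}
\item $\bQ$ is the field of fractions of the ring of moderate integer sequences.
\item $\bk$ is the algebraic closure of $\bQ$ in the ultrapower of $\mathbb C$. Roots of monic polynomials with moderate coefficients are moderate. So every nonzero element of $\bk$ is moderate and not negligible.
\item $\mathbf R$ is the ring of moderate real sequences modulo the negligible ones. It is an ordered field extending the ordered field $\bQ$.
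\end{itemize}

\medskip\noindent\underline{Step 1. A base point.}
Play an auxiliary game from $B$, with arbitrary moves for Black. Run two tests of large constant tolerance: $\psi$ with the lattice $\Z^d$, and $1\mapsto\psi z$. Lemma \ref{tests} produces balls $B=B^0\supset B^1\supset\cdots$, related as in Lemma \ref{round}(ii) and shrinking to a point $x_0$.

Since $h_t(B)\ge0$, the first test has $\Phi=0$. So $\psi(x_0)\Z^d$ has no nonzero vector shorter than a constant. By Mahler's criterion, after changing the basis of $\Z^d$ we may assume that $\psi(x_0)$ lies in a fixed compact subset of $G$. The second test gives $|\psi(x_0)z|\ge c\|\psi z\|_B$. By \eqref{slow} and Cramer's rule,
\begin{equation}\label{Sslow}
\|\psi v\|_B\le Ce^{2q\mu}|v|\qquad(v\in S).
\end{equation}

By \eqref{Jnorm} we have $|J\mathbf e|\ge|\psi z|^{\dim E}|\psi\mathbf e|$ at every point. So \eqref{small} and Lemma \ref{basic}(b) give
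\begin{equation}\label{etame}
\|\psi\mathbf e\|_B\le Ce^{3qL}.
\end{equation}
The Euclidean norm $|J(x_0)v|/|\psi(x_0)z|$ dominates $|\psi(x_0)v|$. By \eqref{small} and $|\mathbf e|\ge c$, the ratio of their volume forms on $E$ is at most $Ce^{3qL}$. So the ratio of the two norms on $E$ is also at most $Ce^{3qL}$, and \eqref{Jnorm} yields
\begin{equation}\label{near}
\dist(v,S)\le Ce^{3qL-\mu}|v|\qquad(v\in E).
\end{equation}
The factor on the right is negligible, because $\mu/L\to\infty$.

\medskip\noindent\underline{Step 2. Tame vectors.}
Let $B'$ be a sequence of balls containing $x_0$. Call $y\in\mathbb W(\bk)$ \emph{tame on $B'$} if $\|\psi y\|_{B'}$ is moderate. We claim:
\begin{equation}\label{tame}
\text{if $y$ is tame on $B'$, so is every $w\in\mathbb W(\bk)$ fixed by $H_y$.}
\end{equation}
The torus $G_y^\circ/H_y$ acts on the $H_y$-fixed vectors, so we may assume that $w$ is an eigenvector. Take $P,P',Q$ from Lemma \ref{divide}. Fix a compact neighbourhood $\Omega$ of the identity in $G$ and put
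\[
\mathcal N(P)=\sup_{x\in B'}\ \sup_{g\in\Omega}|P(g\psi(x))| .
\]
Regular functions on $G$ form an integral domain. So in bounded degree the supremum norm on $\Omega$ is multiplicative up to a constant. Apply Lemma \ref{basic}(b) to the polynomial maps $x\mapsto P(\,\cdot\,\psi(x))$ and $x\mapsto P'(\,\cdot\,\psi(x))$. This gives
\[
\mathcal N(P)\,\mathcal N(P')\le C\,\mathcal N(PP').
\]
The right side is moderate because $y$ is tame. Taking $x=x_0$ shows that $\mathcal N(P')$ is not negligible. Hence $\mathcal N(P)$ is moderate, which proves \eqref{tame}.

\medskip\noindent\underline{Step 3. Irreducibility.}
Let $y\in\mathbb W(\bQ)$ be tame on $B$, and let $\mathbf F$ be any ordered extension of $\bQ$. We claim that $H_y$ is semisimple, acts irreducibly on $\mathbf F^d$, and fixes no forbidden vector of $V(\mathbf F)$.

A forbidden vector of $V(\bQ)$ fixed by $H_y$ would be tame on $B$. After clearing denominators this contradicts $h_t(B)/L\to\infty$. Since $H_y$ has no nontrivial characters, it follows that $H_y$ is irreducible on $\bQ^d$. So it is reductive, and being generated by unipotents it is semisimple.

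It also follows that $\tr Y^2$ is negative definite on the traceless matrices over $\bQ$ which commute with $H_y$. Diagonalizing this form shows that it remains negative definite over $\mathbf F$. A proper nonzero invariant subspace of $\mathbf F^d$ would be the image of an equivariant projection $p$. Then $Y=p-\frac{\tr p}dI$ would have $\tr Y^2>0$. This proves the claim.

\medskip\noindent\underline{Step 4. The factor acting on $E$.}
By \eqref{etame}, $\mathbf e$ is defined over $\bQ$ and is tame on $B$. The semisimple group $H=H_{\mathbf e}$ preserves $E$. Let $\pi$ be an $H$-equivariant projection of $V$ onto $E$, defined over $\bQ$. By \eqref{tame}, $\|\psi\pi\psi^{-1}\|_B$ is moderate.

For a unit vector $v\in E$ let $v'$ be the nearest point of $S$. Then $|v-\pi v'|\le\frac12$ by \eqref{near}, and $\|\psi\pi v'\|_B\le e^{3q\mu}$ by \eqref{Sslow}. Taking the supremum over $v$, we find
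\[
\|\psi v\|_B\le2e^{3q\mu}|v|\qquad(v\in E).
\]
Oscillations are halved from each ball $B^n$ to the next. So all vectors of $E(\bQ)$ are tame on $B^{n_1}$, where $n_1=\lceil6q\mu\rceil$.

Write the Lie algebra of $H$ as a sum $\h_1\oplus\h_2$ of ideals defined over $\bQ$, where $\h_1$ is the kernel of the action on $E$. If $y$ consists of $\mathbf e$ and a basis of $E(\bQ)$, then $H_y$ has Lie algebra inside $\h_1$, so it centralizes $\h_2$. By \eqref{tame}, \emph{all vectors of $\h_2(\bQ)$ are tame on $B^{n_1}$.}

If $y$ consists of $\mathbf e$ and a basis of $\h_2(\bQ)$, then $H_y$ again has Lie algebra inside $\h_1$, so it fixes $E$ pointwise. Thus, if all vectors of $\h_2(\bQ)$ were tame on $B$, a basis of $E(\bQ)$ would be tame on $B$. Step 3, applied to this basis with $\mathbf F$ the ultrapower of $\R$, would show that $E$ contains no forbidden vector. We assumed the opposite. So \emph{some vector of $\h_2(\bQ)$ is not tame on $B$.}

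\medskip\noindent\underline{Step 5. The contradiction.}
Let $\m$ be the real span of $\psi(x_0)\h_2\psi(x_0)^{-1}$, and put
\[
\gamma(x)=\psi(x)\psi(x_0)^{-1},\qquad
\omega_n=\max_{Y\in\m,\ |Y|=1}\|\gamma Y\gamma^{-1}-Y\|_{B^n}.
\]
By Step 4, $\omega_0$ is not moderate and $\omega_{n_1}$ is. Moreover $\omega_{n+1}\ge c\,\omega_n$ and $\omega_{n+i}\le2^{1-i}\omega_n$. Let $n$ be the first index with $\omega_n\le\frac12$. Then
\[
\omega_n\ge c,\qquad n/L\to\infty,\qquad n\le7q\mu .
\]
In particular $\|\gamma-I\|_{B^n}\ge e^{(R-C)\mu}$. By Lemma \ref{basic}(b) we can choose $x\in B^n$ such that $\gamma=\gamma(x)$ has both of the following properties: $1/|\gamma-I|$ is negligible, and $|\gamma Y\gamma^{-1}-Y|\ge c$ for some unit vector $Y\in\m$.

The wedge product of a basis of $\h_2(\bQ)$ is fixed by $H$, hence tame on $B$. Since $n/L\to\infty$, its image under $\psi$ has negligible oscillation on $B^n$. So the subspaces $\gamma\m\gamma^{-1}$ and $\m$ are negligibly close. Let $\theta Y$ be the orthogonal projection of $\gamma Y\gamma^{-1}$ to $\m$. Then $\theta Y-\gamma Y\gamma^{-1}$ is negligible for moderate $Y\in\m$, and
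\begin{equation}\label{theta}
c\le\|\theta-1\|\le\tfrac12 .
\end{equation}

By \eqref{shear} we can write $\gamma^{\pm1}=I\pm\rho T$, with $|T|=1$ and $1/\rho$ negligible. Divide the identities $\gamma Y=(\gamma Y\gamma^{-1})\gamma$ and $Y\gamma^{-1}=\gamma^{-1}(\gamma Y\gamma^{-1})$ by $\rho$, and pass to the field $\mathbf R$. We get
\begin{equation}\label{twist}
TY=(\theta Y)T,\qquad YT=T(\theta Y)\qquad(Y\in\m).
\end{equation}
Here $T\ne0$, and after conjugation by $\psi(x_0)$ we may identify $\m$ with $\h_2(\mathbf R)$.

By \eqref{twist}, $\m$ preserves the image of $T$. So $\mathfrak i=\{Y\in\m:YT=0\}$ is an ideal of $\h_2(\mathbf R)$, and hence of $\h_1(\mathbf R)\oplus\h_2(\mathbf R)$. The vectors of $\mathbf R^d$ killed by $\mathfrak i$ form an $H$-invariant subspace containing the image of $T$. By Step 3 this subspace is everything, so $\mathfrak i=0$.

But \eqref{twist} gives $(\theta^2Y)T=T(\theta Y)=YT$, so $\theta^2=1$ over $\mathbf R$. By \eqref{theta}, $\theta+1$ is invertible and $\theta-1\ne0$ over $\mathbf R$. This is a contradiction.
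\end{proof}

\section{Application to fractals and manifolds}\label{apps}

Recall that a measure $\tau$ on $\R^k$ is \emph{absolutely friendly} if it is doubling and the $\varepsilon\rho$-neighbourhood of any hyperplane carries at most the fraction $C\varepsilon^a$ of any small ball of radius $\rho$ centred on the support. By \cite[Proposition 7.3]{KLW}, the same kind of bound then holds for the set where a polynomial of bounded degree is less than $\varepsilon$ times its maximum on the Euclidean ball.

\begin{pro}\label{smooth}
Let $X\subset\R^k$ be the compact support of an absolutely friendly measure, and let $f$ be smooth on an open set $U\supset X$. Let $\mathcal F$ be the space of functions $P\circ f$ on $U$ with $\deg P\le D$. Suppose that for some $m$ no nonzero element of $\mathcal F$ has vanishing $m$-jet at a point of $X$. Then $f|_X$ is $(D,\alpha)$-diffuse for some $\alpha$. This applies whenever $f$ is analytic and $U$ is connected.
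\end{pro}

\begin{proof}
Let $F\in\mathcal F$ have norm one, and let $T$ be its Taylor polynomial of degree $m$ at $x\in X$. For small $\rho$, the maximum $\Theta$ of $|T|$ on the Euclidean ball of radius $2\rho$ about $x$ is at least $c\rho^m$. On that ball $|F-T|\le C\rho^{m+1}\le C'\rho\Theta$.

By the result just quoted, there is $y\in X$ within $\rho/2$ of $x$ with $|T(y)|\ge c\Theta$. Since $|\nabla T|\le C\Theta/\rho$, we get $|F|\ge c\Theta/4$ on $B(y,\alpha\rho)$, provided $\alpha$ is small and $\rho\le\rho_0$. For $\rho>\rho_0$ use the ball found for $\rho_0$ and decrease $\alpha$.

In the analytic case the $m$-jet at a given point is injective on $\mathcal F$ for large $m$. Injectivity is an open condition and $X$ is compact.
\end{proof}

Taking $f$ to be the identity recovers the main theorem of \cite{F}, now for all weights and lattices, since $X$ is then Zariski dense. In the two corollaries below, $\mathcal B$ is the intersection of the sets $\BA\rs$ over a countable family of weights, and ``pencil'' means a weakly constraining pencil for one of these weights.

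\begin{cor}
Let $\mathcal M\subset\R^{MN}$ be a $C^\infty$ submanifold, no nonempty open subset of which lies in a pencil. Then $\mathcal B$ has Hausdorff dimension $\dim\mathcal M$ in every nonempty open subset of $\mathcal M$.
\end{cor}

\begin{proof}
Take a chart $f$ in the given open set. Shrink its domain so that $\dim\mathcal F$ is minimal and the $m$-jet maps on $\mathcal F$ have constant rank for all $m\le\dim\mathcal F+1$. For some $m$, the $m$-jet and the $(m+1)$-jet at $x$ have the same kernel $\mathcal F_x$. Differentiating a smooth section of the bundle $(\mathcal F_x)$ then gives another section, so $\mathcal F_x$ is locally constant. Its elements vanish on an open set, and minimality gives $\mathcal F_x=0$.

Now apply Proposition \ref{smooth} and Theorem \ref{main} to a small closed ball in the chart. A winning subset of such a ball has full dimension \cite{S1}.
\end{proof}

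\begin{cor}
Let $\K\subset\R^{MN}$ be the attractor of invertible affine contractions $\phi_1,\dots,\phi_p$, and suppose $\K$ lies in no pencil. Then the codings of points of $\mathcal B$ form a winning subset of $\{1,\dots,p\}^{\mathbb N}$, and $\dim(\K\cap\mathcal B)>0$. If the $\phi_i$ are similarities, then
\[
\dim(\K\cap\mathcal B)=\dim\K .
\]
\end{cor}

\begin{proof}
Give $X=\{1,\dots,p\}^{\mathbb N}$ the metric $2^{-n}$, where $n$ is the length of the common prefix, and let $f$ be the coding map.

The map $P\mapsto P\circ\phi_i$ is a bijection of the polynomials of degree at most $D$. It sends those vanishing on $\K$ into themselves, hence onto themselves. So $\|P\|_{\phi_i\K}\ge c\|P\|_\K$. The polynomials with $\|P\|_\K=1$ are equicontinuous on $\K$. Therefore, for each of them, every cylinder of length $2$ contains a cylinder of bounded length on which $|P\circ f|\ge c$. Applying this to $P\circ\phi_w$, where $w$ is the word defining the cylinder $B(x,2\rho)$, shows that $f$ is $(D,\alpha)$-diffuse. We may take $\alpha$ to be a power of $2$. Theorem \ref{main} gives the first assertion.

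Let $\mathcal W$ be a set of words of a common length $m$. Suppose the sets $\phi_w\K$, $w\in\mathcal W$, are $\varrho$-separated, and each $\phi_w$ multiplies distances by at least $c\varrho$. Take $\beta=2^{-m-1}$ and initial radius $1$. In each turn Black can append any word of $\mathcal W$, after a bounded number of symbols which he does not control. Against White's winning strategy, $n$ turns thus give $|\mathcal W|^n$ pieces of $\K$ which are $(c'\varrho)^n$-separated. The mass distribution principle yields
\[
\dim(\K\cap\mathcal B)\ge\frac{\log|\mathcal W|}{-\log(c'\varrho)} .
\]
As $\K$ is not a point, two long words have disjoint images, so the dimension is positive.

For similarities, let $s<\dim\K$. For small $\varrho$, the set $\K$ contains at least $\varrho^{-s}$ points which are $(1+2\diam\K)\varrho$-separated. Each lies in some $\phi_w\K$ with ratio in $[c\varrho,\varrho]$. These words have $O(\log1/\varrho)$ possible lengths. Keep the most frequent length and let $\varrho\to0$. The constant $c'$ does not depend on $\varrho$, so $\dim(\K\cap\mathcal B)\ge s$.
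\end{proof}

\section{Friendly measures}\label{friendly}

A measure $\tau$ with support $\K$ is \emph{friendly} \cite{KLW} if it is doubling, vanishes on hyperplanes, and for some $C,a>0$ satisfies
\begin{equation}\label{decay}
\tau\{z\in B:|F(z)|<\varepsilon\|F\|_{B\cap\K}\}\le C\varepsilon^a\tau(B)
\end{equation}
for all affine functions $F$ and all balls $B$ centred on $\K$. This is also a relative condition. Unlike Definition \ref{diffuse}, it does not provide a \emph{ball} on which $F$ is large, and for the game that difference matters.

\begin{pro}
There is a compactly supported friendly measure on $\R^2$ such that the badly approximable vectors are not winning on its support.
\end{pro}

\begin{proof}
For $\omega\in\{0,1\}^{\mathbb N}$ put
\[
x(\omega)=\sum_i3\omega_i4^{-i},\qquad S_n=\sum_{i\le n}(2\omega_i-1),\qquad m_n=\max_{0\le i\le n}S_i .
\]
Let $\nu\le\infty$ be the first $n$ with $n\ge4(m_n+1)$. If $\nu$ is finite then $\nu=4(m_\nu+1)$. Let $\omega,\omega'$ be random, with independent digits equal to $1$ with probability $\frac14$. Let $\tau$ be the law of the point $(x,y)=(x(\omega),4^{-\nu(\omega)}x(\omega'))$. Its support $\K$ consists of all points of this form.

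Call a \emph{cell of order $n$} a nonempty subset of $\K$ obtained by fixing $n$ base $4$ digits of both coordinates. Distinct cells of order $n$ are at least $2\cdot4^{-n}$ apart, and each has at least $\frac1{16}$ of the mass of its parent. So $\tau$ is doubling, and it suffices to prove \eqref{decay} with a cell $Q$ of order $n$ in place of $B$.

Put $\delta=4^{-n}$ if $\nu\le n$ on $Q$, and $\delta=4^{-4(m_n+1)}$ otherwise. On $Q$ the coordinate $y$ varies by at most $\delta$. After time $n$, the walk ever rises by $k$ with probability $3^{-k}$. Outside this event, and given $\omega$, the law of $y$ on $Q$ is a copy of the law of $x(\omega')$ scaled by at least $4^{-4k}\delta$. The latter law gives an interval $I$ mass at most $C|I|^{a_0}$, for some $a_0>0$.

Let $F=b_0+b_1x+b_2y$ have $\|F\|_Q=1$. If $|b_2|\delta\ge\sqrt\varepsilon$, the relative measure of $\{|F|<\varepsilon\}$ is at most $3^{-k}+C(4^{4k}\sqrt\varepsilon)^{a_0}$. Choosing $4^{4k}$ comparable to $\varepsilon^{-1/4}$ gives \eqref{decay}. Otherwise $F$ is within $\sqrt\varepsilon$ of an affine function of $x$ alone on $Q$, and the relative measure is at most $C\varepsilon^{a_0/2}$. Since $\K$ is not contained in a line, lines are null. Thus $\tau$ is friendly.

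Given $\alpha$, choose $k$ with $4^{-k}\le\alpha$, put $m=4(k+1)$, and let $\beta=4^{-m}/\alpha$. Black starts with radius $4^{-m}$ at a point with $\omega_1=\dots=\omega_m=1$. When his ball has radius $4^{-n}$, it meets only one cell of order $n$. He answers White by keeping the first $n+k+1$ digits of White's centre and setting the following digits of $\omega$ equal to $1$, up to place $n+m$. This move is legal, and it gives $S_{n+m}\ge S_n+m/2$.

Hence $S_n\ge n/2$ at all his turns, so $m_i\ge i/4$ for all $i$, and $\nu=\infty$. The outcome lies on the line $y=0$, which contains no badly approximable vector.
\end{proof}

\section{The remaining case}

For resonant weights, such as the equal weights for square matrices of size at least $2$, Theorem \ref{main} says nothing about sets which lie in some $\PP_W$ but in no $\PP_W^-$. Lemma \ref{first} can fail for such sets, and with it the irreducibility in Step 3.

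\begin{question}
Does Theorem \ref{main}(a) remain true for resonant weights with $\PP^-_W$ in place of $\PP_W$?
\end{question}

We also do not know whether it is enough to impose Definition \ref{diffuse} on the linear combinations of $1$ and the minors of $f$.

\end{document}
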